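\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\begin{document}

\begin{center}
{\bf THE PAINLEV\'E PROPERTY, TAU FUNCTIONS and MEROMORPHIC CONTINUATION
in (2+1)-DIMENSIONAL ZAKHAROV EQUATIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The (2+1)-dimensional Zakharov equation is known to pass the Painlev\'e
test, which is a check on formal Laurent series. We prove the Painlev\'e
property itself. A solution that is holomorphic on one side of a
noncharacteristic real hypersurface continues meromorphically across it,
with no assumption on its growth. Every singularity along a
noncharacteristic complex hypersurface is a pole of the kind predicted by
the test. These facts follow from a global theorem: arbitrary holomorphic
Cauchy data on a convex domain give a solution that is meromorphic in the
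whole domain of determinacy and has a holomorphic tau function there. This
domain is optimal. Entire data give solutions meromorphic in $\C^3$. The
results cover the Davey--Stewartson and Fokas equations.
\end{abstract}

\tableofcontents

\section{Introduction}

Soliton equations in 2+1 dimensions have large families of explicit
solutions, among them the exponentially localized dromions [1,2]. Their
singularity structure is usually studied by the Painlev\'e test of Weiss,
Tabor and Carnevale [3]. One substitutes a Laurent series about a movable
manifold and checks that it contains enough arbitrary functions. Such
series can often be shown to converge [4]. But the test only constructs
solutions with poles, and it does not exclude singularities of other kinds
(see, e.g., [5]). The Painlev\'e property is a statement about all
solutions. In the formulation of Ward [6], it says that every solution
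holomorphic off a noncharacteristic complex hypersurface is meromorphic
across it.

Our subject is the Zakharov equation (ZE) [7,8]
\begin{gather}
iq_t+M_1q+vq=0, \tag{1a}\\
ip_t-M_1p-vp=0, \tag{1b}\\
M_2v=-2M_1(pq), \tag{1c}
\end{gather}
where $a$, $b$ and $\alpha\ne0$ are complex constants and
\begin{gather*}
M_1=\alpha^2\partial_y^2+4\alpha(b-a)\partial_x\partial_y
 +4(a^2-2ab-b)\partial_x^2,\\
M_2=\alpha^2\partial_y^2-2\alpha(2a+1)\partial_x\partial_y
 +4a(a+1)\partial_x^2 .
\end{gather*}
All variables are complex, and $p$ and $q$ are independent. Three special
cases should be kept in mind.

(i) For $a=b=-\frac12$ we have the Davey--Stewartson (DS) equation, with
\begin{equation}
M_1=\alpha^2\partial_y^2+\partial_x^2,\qquad
M_2=\alpha^2\partial_y^2-\partial_x^2. \tag{2}
\end{equation}

(ii) Rescaling the characteristic variables gives the Fokas equation (FE)
[9,8].

(iii) For solutions independent of $x$ with $v=-2pq$ we have, with
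$X=y/\alpha$, the nonlinear Schr\"odinger equation (NLSE)
\begin{equation}
iq_t+q_{XX}-2pq^2=0,\qquad -ip_t+p_{XX}-2p^2q=0. \tag{3}
\end{equation}

The Painlev\'e test was carried out for the DS equation by Ganesan and
Lakshmanan [10], for the FE by Radha and Lakshmanan [11], and for the ZE by
Myrzakulov [8]. The property itself is known for isomonodromic deformation
equations [12] and for the self-dual gauge field equations [6]. The work
closest to ours is that of Domrin [13,14]. He proved that local holomorphic
solutions of the NLSE, and of other (1+1)-dimensional soliton equations of
parabolic type, are globally meromorphic in the space variable and have
entire tau functions. It is noted in [15] that no such theorem was
available for the Kadomtsev--Petviashvili equation. We know of none for the
DS equation, the FE or the ZE. For these equations the statement has to
take a different form, because their solutions can have arbitrary
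singularities along characteristics.

Here we prove the Painlev\'e property of the ZE. We find the exact domain
to which all solutions with holomorphic Cauchy data continue
meromorphically (Theorem 1). We deduce Ward's property in a stronger form,
which also excludes branching and natural boundaries (Theorem 2). We then
show that the Laurent series of [8] describe all singularities along
noncharacteristic hypersurfaces (Theorem 3).

The idea is to replace $q,p$ by two kernels $f,g$ whose equations are
nonlinear only through a Volterra convolution. Such a nonlinearity creates
no singularities, and $q,p$ are recovered from $f,g$ by a Fredholm
equation. Several ingredients come from earlier work. Volterra
transformation operators and Marchenko equations for the hyperbolic Dirac
system are due to Nizhnik [16]. Our equation for $f$ is an operator
analogue of the known evolution of Weyl functions in 1+1 dimensions [17].
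Fredholm determinants are a standard source of solutions [18], and the use
of a holomorphic tau function to control singularities appears in [12,14].

Section 2 sets up the Cauchy problem and the Lax representation. Theorems 1
and 2 are proved in section 3. The bilinear form and Theorem 3 are obtained
in section 4. Section 5 gives examples, which show that the results are
sharp, and a class of solutions without real poles. The FE and the NLSE are
treated in section 6, and section 7 concludes.

\section{Lax representation and equivalent forms}

Put
\begin{equation}
\xi=\frac x2+\frac{a+1}{\alpha}y,\quad \zeta=\frac x2+\frac a\alpha y,\quad
X=\xi-\zeta=\frac y\alpha,\quad A=1+b,\quad B=-b. \tag{4}
\end{equation}
Then $A+B=1$, $M_1=A\partial_\xi^2+B\partial_\zeta^2$ and
$M_2=-\partial_\xi\partial_\zeta$. We work with the form of the ZE that was
tested in [8, eq.~(9)], where $\eta=-\zeta$:
\begin{gather}
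iq_t+Aq_{\xi\xi}+Bq_{\zeta\zeta}-2(AU+BV)q=0, \tag{5a}\\
-ip_t+Ap_{\xi\xi}+Bp_{\zeta\zeta}-2(AU+BV)p=0, \tag{5b}\\
U_\zeta=-(pq)_\xi,\qquad V_\xi=-(pq)_\zeta. \tag{5c}
\end{gather}
It gives (1) with $v=-2(AU+BV)$. The passage from (1) to (5) is described
in section 6.

A hypersurface $\phi(\xi,\zeta,t)=0$ is {\it noncharacteristic} at a point
if
\begin{equation}
\phi_\xi\,\phi_\zeta\,(A\phi_\xi^2+B\phi_\zeta^2)\ne0 \tag{6}
\end{equation}
there. The function $\phi$ is either holomorphic, or real and of class
$C^1$. In the latter case $\phi_\xi,\phi_\zeta$ are its complex (Wirtinger)
derivatives.

Let $\mu,\nu$ and $\omega=A\mu^2+B\nu^2$ be nonzero. The scaling
\begin{equation}
(\xi,\zeta,t;\,q,p,U,V;\,A,B)\to
\Big(\mu\xi,\nu\zeta,\omega t;\ \frac{q}{\mu\nu},p,\frac U{\mu^2},
\frac V{\nu^2};\ \frac{A\mu^2}\omega,\frac{B\nu^2}\omega\Big) \tag{7}
\end{equation}
preserves (5) and (6), and the new constants satisfy $A+B=1$. So every
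noncharacteristic plane parallel to the $t$-axis can be taken to $X=0$.

Let $W\subset\C$ be a convex domain, let $T$ be a disc or $\C$, and put
$$
\Gamma=\{(\xi,\zeta,t)=(z,z,t):\ z\in W,\ t\in T\},\qquad
\partial=\partial_\xi+\partial_\zeta .
$$
The derivative $\partial$ is tangent to $\Gamma$. The restriction of a
function to $\Gamma$ is called its trace and is marked by a hat. In the
variables $(X,\zeta,t)$ the system (5) is of Kovalevskaya type, solved for
$q_{XX},p_{XX},U_X,V_X$. Hence the {\it Cauchy data}, that is, the traces
of $q,q_\xi,p,p_\xi,U,V$, can be any six holomorphic functions on
$W\times T$. They determine a unique holomorphic solution near $\Gamma$.

Let $\theta_\pm$ be the roots, possibly equal, of $\theta^2-2B\theta+B=0$.
Put $\ell_\pm=\zeta+\theta_\pm X$ and
$\partial_\pm=\partial_\xi-\theta_\pm\partial$. Then
\begin{equation}
M_1=\partial_+\partial_-,\qquad \partial_\pm X=1,\qquad
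\partial_\pm\ell_\pm=0. \tag{8}
\end{equation}
The characteristic lines through $(\xi,\zeta)$ meet the line $X=0$ at
$z=\xi,\zeta,\ell_+,\ell_-$. Accordingly, the {\it domain of determinacy}
of $\Gamma$ is the convex set $\Omega\times T$, where
\begin{equation}
\Omega=\{(\xi,\zeta)\in\C^2:\ \xi,\ \zeta,\ \ell_+,\ \ell_-\in W\}. \tag{9}
\end{equation}

We write the Lax representation [7] as the Dirac system
\begin{equation}
\psi_{1\zeta}=-q\psi_2,\qquad \psi_{2\xi}=p\psi_1 \tag{10}
\end{equation}
for $\Psi=(\psi_1,\psi_2)$, together with the operator $i\partial_t-L$,
where
\begin{gather}
(L\Psi)_1=-A(\psi_{1\xi\xi}-2U\psi_1)+B(q_\zeta\psi_2-q\psi_{2\zeta}),
\tag{11a}\\
(L\Psi)_2=B(\psi_{2\zeta\zeta}-2V\psi_2)+A(p_\xi\psi_1-p\psi_{1\xi}).
\tag{11b}
\end{gather}
Let $\Psi$ solve (10) for each $t$, and put $\Phi=i\Psi_t-L\Psi$. If
$E_1,E_2$ denote the left sides of (5a,b), differentiation gives
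\begin{gather}
\Phi_{1\zeta}+q\Phi_2=-E_1\psi_2-2A[U_\zeta+(pq)_\xi]\psi_1, \tag{12a}\\
\Phi_{2\xi}-p\Phi_1=-E_2\psi_1+2B[V_\xi+(pq)_\zeta]\psi_2. \tag{12b}
\end{gather}
So, when (5) holds, $\Phi$ is again a solution of (10).

On solutions of (10), all derivatives can be expressed through $\partial$:
\begin{gather*}
\psi_{1\xi}=\partial\psi_1+q\psi_2,\qquad
\psi_{1\xi\xi}=\partial^2\psi_1+\partial(q\psi_2)+q_\xi\psi_2+pq\psi_1,\\
\psi_{2\zeta}=\partial\psi_2-p\psi_1,\qquad
\psi_{2\zeta\zeta}=\partial^2\psi_2-\partial(p\psi_1)-p_\zeta\psi_1+pq\psi_2.
\end{gather*}
Therefore $L$ acts on traces as the ordinary differential operator
\begin{equation}
(L_{jk})=\begin{pmatrix}
-A\partial_z^2+u_1&-\hat q\,\partial_z+w_1\\
-\hat p\,\partial_z+w_2&B\partial_z^2+u_2
\end{pmatrix}. \tag{13}
\end{equation}
Here $u_1,u_2,w_1,w_2$ are, in this order, the traces of
\begin{gather*}
2AU+(B-A)pq,\qquad -2BV+(B-A)pq,\\
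(B-A)q_\zeta-2Aq_\xi,\qquad (A-B)p_\xi-2Bp_\zeta .
\end{gather*}
All coefficients of (13) are holomorphic on the whole of $W\times T$.

We shall also use the involution
\begin{equation}
(\xi,\zeta,t;\,q,p,U,V;\,A,B;\,\psi_1,\psi_2)\to
(\zeta,\xi,-t;\,-p,-q,V,U;\,B,A;\,\psi_2,\psi_1). \tag{14}
\end{equation}
It preserves (5) and (10). It replaces $\theta_\pm$ by $1-\theta_\pm$, so
it leaves $\ell_\pm$ and the conditions in (9) unchanged.

\section{Singularity structure analysis}

Let $(q,p,U,V)$ be any solution of (5) that is holomorphic near $\Gamma$.
After a translation we may assume $0\in W$. Integrals are taken along
straight segments, and the argument $t$ is usually omitted.

\subsection{The Weyl kernels}

We begin locally. Let $t$ range over a small disc in $T$, and let all space
variables range over a small disc $\Delta$ centred at $0$. When $\Delta$ is
small enough, each linear integral equation in this subsection is a
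contraction in the supremum norm, on $\Delta$ and on smaller concentric
discs. So each has exactly one holomorphic solution, and this solution is
holomorphic in the parameters.

Integrate the first equation (10) in $\zeta$ and the second in $\xi$. It
follows that (10) has a unique solution in $\Delta^2$ if we prescribe
either

(a) the traces of $\psi_1$ and $\psi_2$, or

(b) the trace $c(z)$ of $\psi_2$ and the condition $\psi_1(\xi,s_0)=0$,
where $s_0\in\Delta$ is fixed.

To solve problem (b), define $k_1,k_2$ on $\Delta^3$ by
\begin{gather}
k_1(\xi,\zeta,s)=q(\xi,s)-\int_s^\zeta q(\xi,z)k_2(\xi,z,s)\,dz,
\tag{15a}\\
k_2(\xi,\zeta,s)=\int_\zeta^\xi p(z,\zeta)k_1(z,\zeta,s)\,dz. \tag{15b}
\end{gather}
The pair $(k_1,k_2)$ solves (10), with $k_1(\xi,\zeta,\zeta)=q(\xi,\zeta)$
and $k_2(z,z,s)=0$. Hence the solution $\Psi^-[c]$ of (b) is
\begin{equation}
\psi_1=-\int_{s_0}^\zeta k_1(\xi,\zeta,s)c(s)\,ds,\qquad
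\psi_2=c(\zeta)-\int_{s_0}^\zeta k_2(\xi,\zeta,s)c(s)\,ds. \tag{16}
\end{equation}
It equals $(0,c(s_0))$ on the line $\zeta=s_0$. Its trace is $(-Fc,c)$,
where
\begin{equation}
(Fc)(r)=\int_{s_0}^r f(r,s)c(s)\,ds,\qquad f(r,s)=k_1(r,r,s). \tag{17}
\end{equation}
Since $k_2(r,z,s)=O(r-z)$, equation (15a) gives
\begin{equation}
f(r,s)=q(r,s)+O\big((r-s)^2\big). \tag{18}
\end{equation}

Let $\tilde f$ be the kernel (17) of the solution transformed by (14), and
put $g(r,s,t)=-\tilde f(s,r,-t)$. Transforming (16) back, we obtain for
each $r_0\in\Delta$ a solution $\Psi^+[c]$ of (10). It equals $(c(r_0),0)$
on the line $\xi=r_0$. Its trace is $(c,-Gc)$, where
\begin{equation}
(Gc)(s)=\int_s^{r_0}g(r,s)c(r)\,dr. \tag{19}
\end{equation}
We call $f$ and $g$ the Weyl kernels. They do not depend on $s_0$ or $r_0$.

\subsection{The Riccati equation}

Let $c$ be a polynomial, independent of $t$, divisible by $(z-s_0)^2$, and
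let $\Psi=\Psi^-[c]$. By (16), the functions $\psi_1$, $\psi_2$ and
$\psi_{2\zeta}$ vanish on $\zeta=s_0$ for all $\xi$ and $t$. By (11a), the
first component of $\Phi=i\Psi_t-L\Psi$ vanishes there too. By (12), $\Phi$
therefore solves a problem of type (b), so that
$\hat\Phi_1=-F\hat\Phi_2$. Using (13) and $\hat\Psi=(-Fc,c)$, we obtain
\begin{equation}
\big(-iF_t+L_{11}F-FL_{22}+FL_{21}F-L_{12}\big)c=0. \tag{20}
\end{equation}

Evaluate (20) at a point $r\ne s_0$, taking $c$ divisible by $(z-r)^2$ as
well. Then $(L_{12}c)(r)=0$, and no endpoint terms arise in $L_{11}Fc$ or
$FL_{22}c$:
$$
\big((L_{11}F-FL_{22})c\big)(r)=\int_{s_0}^r
\big[-Af_{rr}-Bf_{ss}+(u_1(r)-u_2(s))f\big]\,c(s)\,ds .
$$
For the quadratic term we use $f(z,z)=\hat q(z)$, which gives
$$
(L_{21}Fc)(z)=-\hat p(z)\hat q(z)c(z)+\int_{s_0}^z
\big(w_2(z)-\hat p(z)\partial_z\big)f(z,s)\,c(s)\,ds .
$$
We apply $F$ to this and change the order of integration. Equation (20) now
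reads $\int_{s_0}^rE(r,s)c(s)\,ds=0$ with a holomorphic kernel $E$. By the
Weierstrass approximation theorem, $E=0$ on the segment $[s_0,r]$. Since
$s_0$ and $r$ are arbitrary, $E\equiv0$.

Renaming $(r,s)$ as $(\xi,\zeta)$, we can write the equation $E=0$ as
\begin{equation}
M_1f=-if_t+\kappa f+f*\big(w_2(\xi)f-\hat p(\xi)f_\xi\big), \tag{21}
\end{equation}
where
$$
\kappa=u_1(\xi)-u_2(\zeta)-\hat p(\zeta)\hat q(\zeta),\qquad
(f*k)(\xi,\zeta)=\int_\zeta^\xi f(\xi,z)k(z,\zeta)\,dz .
$$
This is a closed equation for $f$. Its coefficients involve only the Cauchy
data. By (18), $f$ and $f_\xi$ have the same traces as $q$ and $q_\xi$.

\subsection{Continuation of the kernels}

We now show that $f$ has no singularities in $\Omega\times T$. Put
$h=\partial_-f$. By (8), equation (21) becomes
\begin{equation}
\partial_-f=h,\qquad
\partial_+h=-if_t+\kappa f+f*\big(w_2f-\hat p\,(h+\theta_-\partial f)\big).
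\tag{22}
\end{equation}
The traces of $f$ and $h$ are those of $q$ and $\partial_-q$. We denote
them by $\hat q$ and $\hat h$. Both are holomorphic on all of $W\times T$.

For $Z=(\xi,\zeta,t)$ put $Z_\pm=(\ell_\pm,\ell_\pm,t)$ and
$$
(J_\pm k)(Z)=X\int_0^1k\big(\sigma Z+(1-\sigma)Z_\pm\big)\,d\sigma .
$$
Then $\partial_\pm J_\pm k=k$, and $J_\pm k$ has zero trace. Starting from
$f_0=\hat q(\ell_-,t)$ and $h_0=\hat h(\ell_+,t)$, define
\begin{gather}
f_{n+1}=J_-h_n, \tag{23a}\\
h_{n+1}=J_+\Big[-i\partial_tf_n+\kappa f_n+\sum_{j+k=n-1}
f_j*\big(w_2f_k-\hat p\,(h_k+\theta_-\partial f_k)\big)\Big]. \tag{23b}
\end{gather}
The operations $J_\pm$ and $*$ at $Z$ use only points of the four segments
joining $Z$ to $(z,z,t)$, $z=\xi,\zeta,\ell_\pm$. By convexity these
segments lie in $\Omega\times T$. So all $f_n,h_n$ are holomorphic in
$\Omega\times T$.

To estimate them, take a convex domain $W'\Subset W$ and a disc
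$T'\Subset T$. Let $\Omega'$ be the domain (9) for $W'$. For
$Z\in\Omega'\times T'$ put
$$
d(Z)=\min\big\{1,\ \mathrm{dist}(t,\partial T'),\
\mathrm{dist}(\{\xi,\zeta,\ell_+,\ell_-\},\partial W')\big\}.
$$
The distance to the boundary is a concave function on a convex domain.
Hence $d\ge d(Z)$ on the four segments. For $m\ge0$ write
$e_{n,m}=|X|^nd^{-m}/n!$. If $|k|\le e_{n,m}$ and $|k'|\le e_{n',m'}$ on
$\Omega'\times T'$, then
\begin{gather}
|J_\pm k|\le e_{n+1,m},\qquad |k*k'|\le e_{n+n'+1,\,m+m'}, \tag{24a}\\
|\partial k|,\ |k_t|\le 3(m+1)\,e_{n,m+1}. \tag{24b}
\end{gather}
The second bound in (24a) is the Beta integral. The bound (24b) is Nagumo's
lemma [19]. To prove it, note that a shift along $\partial$ or $\partial_t$
leaves $X$ unchanged. Apply Cauchy's estimate on a disc of radius $d/(m+1)$
and use $(1+1/m)^m<3$.

We claim that, for large $K$ and $a_n=K^{n+1}(n!)^{2/3}$,
\begin{equation}
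|f_n|\le a_n\,e_{n,\,n/2},\qquad |h_n|\le a_{n+1}\,e_{n,\,(n+1)/2}.
\tag{25}
\end{equation}
This holds for $n=0$ if $K\ge1$ bounds $|\hat q|$ and $|\hat h|$ on
$W'\times T'$. Suppose it holds up to $n$. The bound for $f_{n+1}$ follows
from (24a). By (24) and $d\le1$,
$$
|h_{n+1}|\le C\Big[(n+1)a_n+\sum_{j+k=n-1}a_ja_{k+1}
+\sum_{j+k=n-1}(k+1)a_ja_k\Big]\,e_{n+1,\,(n+2)/2}.
$$
Here $C$ depends only on $\theta_-$ and on the suprema of
$|\kappa|,|w_2|,|\hat p|$ over $\Omega'\times T'$. The sums are empty for
$n=0$. Since $j!\,k!\le(j+k)!$, the three terms in the bracket are at most
$K^{n+2}$ times
$$
(n+1)(n!)^{2/3},\qquad n\,(n!)^{2/3},\qquad n^2\big((n-1)!\big)^{2/3},
$$
respectively. None of these numbers exceeds $((n+2)!)^{2/3}$. So the
induction closes if $K\ge3C$.

By (25), $|f_n|\le K\,(K|X|d^{-1/2})^n/(n!)^{1/3}$, and $h_n$ has a similar
bound. As $W'$ and $T'$ are arbitrary, $\sum f_n$ and $\sum h_n$ converge
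absolutely and locally uniformly in $\Omega\times T$. Summing (23), we see
that they solve (22) with traces $\hat q,\hat h$.

A holomorphic solution of (21) near the origin is determined by these
traces. Indeed, expand it as $\sum f^{(n)}(\zeta,t)X^n$. The coefficient of
$X^n$ in (21) expresses $(n+2)(n+1)f^{(n+2)}$ through
$f^{(0)},\dots,f^{(n+1)}$ and their derivatives. So $\sum f_n$ is the
holomorphic continuation of $f$ to $\Omega\times T$. By (14), $g$ also
continues holomorphically to $\Omega\times T$.

\subsection{The Fredholm representation}

We next recover the solution from $f$ and $g$. Fix
$(\xi,\zeta)\in\Delta^2$, and from now on take $s_0=\zeta$ in (17) and
$r_0=\xi$ in (19). Let $\Psi$ be the solution of (10) with trace $(1,1)$.
For small $\Delta$ the equations
\begin{equation}
\gamma_1=1+F\gamma_2,\qquad \gamma_2=1+G\gamma_1 \tag{26}
\end{equation}
have a unique holomorphic solution on $\Delta$, which depends
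holomorphically on $(\xi,\zeta,t)$. They say that
$(1,1)=(-F\gamma_2,\gamma_2)+(\gamma_1,-G\gamma_1)$. By uniqueness in
problem (a), $\Psi=\Psi^-[\gamma_2]+\Psi^+[\gamma_1]$. The point
$(\xi,\zeta)=(r_0,s_0)$ lies on both lines on which $\Psi^\mp$ are known,
so
\begin{equation}
\psi_1(\xi,\zeta)=\gamma_1(\xi),\qquad \psi_2(\xi,\zeta)=\gamma_2(\zeta).
\tag{27}
\end{equation}
Differentiating (26) with respect to the parameters $\zeta$ and $\xi$, we
get
$$
(1-FG)\,\partial_\zeta\gamma_1=-\gamma_2(\zeta)f(\cdot,\zeta),\qquad
(1-GF)\,\partial_\xi\gamma_2=\gamma_1(\xi)g(\xi,\cdot).
$$
Compare this with (27) and (10). Since $\psi_1,\psi_2\ne0$ near the origin,
we find there
\begin{equation}
q=\big[(1-FG)^{-1}f(\cdot,\zeta)\big](\xi),\qquad
p=\big[(1-GF)^{-1}g(\xi,\cdot)\big](\zeta). \tag{28}
\end{equation}

The Neumann series for (28) involve only functions on the segment
$z_\sigma=\zeta+\sigma X$, $0\le\sigma\le1$. So we may regard $F$ and $G$
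as the operators on $C[0,1]$ given by
$$
(Fc)(\sigma)=X\int_0^\sigma f(z_\sigma,z_\rho)c(\rho)\,d\rho,\qquad
(Gc)(\rho)=X\int_\rho^1g(z_\sigma,z_\rho)c(\sigma)\,d\sigma .
$$
For $\rho\le\sigma$ the point $(z_\sigma,z_\rho)$ lies in the triangle with
vertices $(\xi,\zeta)$, $(\xi,\xi)$, $(\zeta,\zeta)$. By section 3.3, these
operators are therefore defined and holomorphic for all
$(\xi,\zeta,t)\in\Omega\times T$. The operator $FG$ has the continuous
kernel
$$
X^2\int_0^{\min(\sigma,\sigma')}f(z_\sigma,z_\rho)g(z_{\sigma'},z_\rho)\,d\rho .
$$
By Hadamard's inequality, the Fredholm series for
\begin{equation}
\tau_0=\det(1-FG) \tag{29}
\end{equation}
and for the first Fredholm minor converge locally uniformly. So $\tau_0$
and $\tau_0(1-FG)^{-1}$ are holomorphic in $\Omega\times T$, and $\tau_0=1$
on $\Gamma$. Also $(1-GF)^{-1}=1+G(1-FG)^{-1}F$. By (28), $\tau_0q$ and
$\tau_0p$ continue holomorphically to $\Omega\times T$.

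It remains to treat $U$ and $V$. Take small real $\zeta<\xi$. For this
computation only, replace $f(r,s)$ and $g(r,s)$ by zero when $r<s$. Then
$$
\log\tau_0=-\sum_{n\ge1}\frac1n\int_{r_k\le\xi,\ s_k\ge\zeta}\
\prod_{k=1}^nf(r_k,s_k)\,g(r_{k+1},s_k)\,dr_k\,ds_k,\qquad r_{n+1}=r_1 .
$$
The derivative $\partial_\xi$ sets one $r_k$ equal to $\xi$. By cyclic
symmetry we may take $k=1$, which cancels the factor $1/n$. The derivative
$\partial_\zeta$ then sets one $s_j$ equal to $\zeta$ and changes the sign.
This cuts the cyclic integral into two factors, so that by (28)
\begin{equation}
\partial_\xi\partial_\zeta\log\tau_0=\sum_{n\ge1}\sum_{j=1}^n
\big[(FG)^{j-1}f(\cdot,\zeta)\big](\xi)\,
\big[(GF)^{n-j}g(\xi,\cdot)\big](\zeta)=pq. \tag{30}
\end{equation}
By the identity theorem, (30) holds in a complex neighbourhood of $\Gamma$.

By (30) and (5c), $U+\partial_\xi^2\log\tau_0$ does not depend on $\zeta$.
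So it equals its own trace at $z=\xi$, and this trace is holomorphic on
$W\times T$. We write it as $\partial_\xi^2\chi_1(\xi,t)$ with $\chi_1$
holomorphic on $W\times T$. In the same way
$V+\partial_\zeta^2\log\tau_0=\partial_\zeta^2\chi_2(\zeta,t)$. Put
$\tau=\tau_0\exp(-\chi_1-\chi_2)$, $Q=\tau q$ and $P=\tau p$. We have proved
the main result.

\begin{theorem}
Let $W\subset\C$ be a convex domain and let $T$ be a disc or $\C$. For any
Cauchy data holomorphic on $W\times T$, the solution of (5) continues
meromorphically to the whole domain $\Omega\times T$ given by (9). More
precisely, there are functions $\tau,Q,P$ holomorphic in $\Omega\times T$,
with $\tau$ nowhere zero on $\Gamma$, such that
\begin{equation}
\begin{gathered}
q=\frac Q\tau,\qquad p=\frac P\tau,\qquad
pq=\partial_\xi\partial_\zeta\log\tau,\\
U=-\partial_\xi^2\log\tau,\qquad V=-\partial_\zeta^2\log\tau .
\end{gathered}\tag{31}
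\end{equation}
\end{theorem}

\subsection{The Painlev\'e property}

The domain in Theorem 1 does not depend on the size of the data. This lets
us use the argument that Zerner [20] gave for linear equations.

Let $\phi$ be a real $C^1$ function that vanishes and satisfies (6) at a
point $Z_0$. Suppose that a solution is holomorphic in the part $\phi<0$ of
a neighbourhood of $Z_0$. Move $Z_0$ to the origin and apply (7) with
$\mu=2\phi_\xi(Z_0)$ and $\nu=-2\phi_\zeta(Z_0)$. Then
$$
\phi(\xi,\zeta,0)=\mathrm{Re}\,(\xi-\zeta)+o(|\xi|+|\zeta|).
$$
Fix $R>\max(1,|\theta_+|,|\theta_-|)$, where $\theta_\pm$ refer to the
rescaled equation. For small $\varepsilon>0$ the compact disc
$$
\{(z-\varepsilon,z,0):\ |z|\le R\varepsilon\}
$$
lies in $\phi<0$. So do its translates in $t$ over some small disc $T$
centred at $0$.

Apply Theorem 1 with $\xi+\varepsilon$ in place of $\xi$ and with
$W=\{|z|<R\varepsilon\}$. At $Z_0$ the four numbers in (9) are
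$\varepsilon,0,\theta_+\varepsilon,\theta_-\varepsilon$, and all of them lie
in $W$. We thus obtain a meromorphic solution in a convex neighbourhood of
$Z_0$. It agrees with the given solution near the segment
$\{(-\sigma\varepsilon,0,0):0<\sigma\le1\}$, which lies in both domains.
The point $Z_0$ has arbitrarily small neighbourhoods whose intersection
with $\phi<0$ is connected. Hence the two solutions agree on the whole side
$\phi<0$ near $Z_0$.

Now let $\phi$ be holomorphic, and let it vanish and satisfy (6) at $Z_0$.
Suppose that a solution is holomorphic, possibly multivalued, off $\phi=0$.
Apply the preceding argument to $\mathrm{Re}\,\phi$ and to one branch on
$\mathrm{Re}\,\phi<0$. The resulting meromorphic solution agrees with this
branch, and hence with all its continuations around $\phi=0$ near $Z_0$.
We have proved the following.

\begin{theorem}
(i) Suppose that a solution of (5) is holomorphic on one side of a real
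$C^1$ hypersurface, near a noncharacteristic point $Z_0$. Then it continues
meromorphically to a full neighbourhood of $Z_0$, where it has the form
(31).

(ii) Suppose that a solution is holomorphic, possibly multivalued, on the
complement of a complex hypersurface, near a noncharacteristic point $Z_0$.
Then it is single-valued and meromorphic near $Z_0$.
\end{theorem}

\section{Bilinearization and the form of the poles}

Substituting (31) into (5), we obtain the Hirota equations
\begin{gather}
(iD_t+AD_\xi^2+BD_\zeta^2)\,Q\circ\tau=0, \tag{32a}\\
(-iD_t+AD_\xi^2+BD_\zeta^2)\,P\circ\tau=0, \tag{32b}\\
D_\xi D_\zeta\,\tau\circ\tau=2PQ. \tag{32c}
\end{gather}
In [8] they were found by truncating the Laurent series over the zero
solution. Theorem 1 shows that every solution with holomorphic Cauchy data
comes from a solution of (32) that is holomorphic throughout
$\Omega\times T$.

The singular set of the solution in $\Omega\times T$ is exactly the zero
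set of $\tau$. To see this, consider a smooth point of the zero set, with
local equation $\phi=0$, $d\phi\ne0$. There $\tau$ is $\phi^n$ times a
nonvanishing function, for some $n\ge1$. By (31), up to terms
$O(\phi^{-1})$,
\begin{equation}
U=\frac{n\phi_\xi^2}{\phi^2},\qquad V=\frac{n\phi_\zeta^2}{\phi^2},\qquad
pq=-\frac{n\phi_\xi\phi_\zeta}{\phi^2}. \tag{33}
\end{equation}
If $U$ and $V$ were both regular, then $\phi=0$ would be a piece of a plane
$t=\mathrm{const}$. Then $\tau$ would vanish on a whole slice
$\Omega\times\{t\}$, which is impossible because $\tau\ne0$ on $\Gamma$.
Smooth points are dense in the zero set, so the assertion follows.

Suppose now that (6) holds at this point. By (33), neither $q$ nor $p$
vanishes identically. Let $m$ and $m'$ be their orders in $\phi$. Then
$m+m'=-2$. The terms of order $\phi^{m-2}$ in (5a) and $\phi^{m'-2}$ in
(5b), divided by $A\phi_\xi^2+B\phi_\zeta^2$, give
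$$
m(m-1)=2n=m'(m'-1).
$$
Thus $(m-m')(m+m'-1)=0$, and so $m=m'=-1$ and $n=1$. Together with
Theorem 2, this gives the following.

\begin{theorem}
In the situation of Theorem 2(ii), let $\phi=0$ be the hypersurface. Either
the solution is holomorphic at $Z_0$, or $\tau$ has a simple zero on
$\phi=0$ and the solution is given by convergent Laurent series
\begin{equation}
q=\sum_{j\ge0}q_j\phi^{j-1},\quad p=\sum_{j\ge0}p_j\phi^{j-1},\quad
U=\sum_{j\ge0}U_j\phi^{j-2},\quad V=\sum_{j\ge0}V_j\phi^{j-2}, \tag{34}
\end{equation}
with $p_0q_0=-\phi_\xi\phi_\zeta$, $U_0=\phi_\xi^2$ and
$V_0=\phi_\zeta^2$ on $\phi=0$.
\end{theorem}

The form (34), which the Painlev\'e test assumes, is therefore forced by
the equation.

\section{Simplest solutions}

\subsection{Solutions singular on characteristics}

For any holomorphic function $H$, each of the following is a solution
$(q,p,U,V)$ of (5):
\begin{equation}
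(H(\ell_\pm),0,0,0),\quad (0,0,H(\xi),0),\quad (0,0,0,H(\zeta)),\quad
(0,0,H(t),0). \tag{35}
\end{equation}
At a boundary point of $\Omega\times T$, either one of $\xi,\zeta,\ell_\pm$
takes a value $z_*\in\partial W$, or $t$ takes a value $z_*\in\partial T$.
Choose the corresponding solution (35) with $H(z)=\exp\frac1{z-z_*}$. Its
Cauchy data are holomorphic on $W\times T$, but it is not meromorphic at
that point. So no boundary point can be added to the domain in Theorem 1.

The same examples show that none of the three factors in (6) can be dropped
from Theorem 2. In particular, when $AB\ne0$, the conditions
$\phi_\xi,\phi_\zeta,\phi_t\ne0$ listed in [8] are not sufficient by
themselves. They hold on the singular manifolds of the solution
$$
q=e^{i(\xi-At)}H(\ell_+-2A\theta_+t),\qquad p=U=V=0,
$$
in which $H$ is arbitrary.

\subsection{Solutions with entire data}

For $W=T=\C$ we have $\Omega\times T=\C^3$. So any six entire functions of
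$(z,t)$, for instance any six polynomials, are the Cauchy data of a
solution meromorphic in all of $\C^3$, with entire $\tau,Q,P$. Solitons and
dromions also have entire $\tau,Q,P$, which in their case are finite sums
of exponentials.

\subsection{Solutions without real poles}

Let $b$ be real and $W=T=\C$. Suppose that for real $z,t$ the Cauchy data
satisfy $p=-\bar q$ and $p_\xi=-\overline{q_\xi}$, with $U,V$ real. By
uniqueness in the Cauchy problem, $p=-\bar q$ at real points near $\Gamma$.
For any two solutions $\Psi,\Psi'$ of (10), the form
$$
\psi_1\overline{\psi_1'}\,d\xi+\psi_2\overline{\psi_2'}\,d\zeta
$$
is then closed on the real plane, for each real $t$.

Take $\Psi=\Psi^-[c]$ and $\Psi'=\Psi^+[c']$ with polynomials $c,c'$.
Integrate the form around a small real triangle with vertices $(s_0,s_0)$,
$(r_0,r_0)$, $(r_0,s_0)$. It vanishes on the two characteristic sides, so
$$
\int_{s_0}^{r_0}\big(Fc\cdot\overline{c'}+c\cdot\overline{Gc'}\big)\,dz=0 .
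$$
Hence $g=-\bar f$ for small real arguments, and by analyticity for all real
arguments. Therefore $G=-F^*$ on $L^2[0,1]$, and
$$
\tau_0=\det(1+FF^*)\ge1\qquad\mbox{for all }(\xi,\zeta,t)\in\R^3 .
$$
So these solutions are real-analytic on the whole of $\R^3$, whatever the
size or growth of the data.

\section{A connection with the FE and the NLSE}

We first return to the form (1). Let $(q,p,v)$ be a solution of (1) that is
holomorphic near $\Gamma$. Define $U,V$ near $\Gamma$ by (5c) with zero
traces. By (1c), the mixed derivative of $v+2(AU+BV)$ vanishes. Hence
$$
v+2(AU+BV)=n_1(\xi,t)+n_2(\zeta,t)
$$
with $n_1,n_2$ holomorphic on $W\times T$. If $B\ne0$, we absorb $n_2$ into
$V$. If $B=0$, we remove it by multiplying $q$ by $\exp(-i\int n_2\,dt)$
and $p$ by the reciprocal factor. The term $n_1$ is treated in the same
way. The result is a solution of (5), so $q,p,v$ are meromorphic in
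$\Omega\times T$. The scaling (7) acts on (1) by $v\to v/\omega$, so the
argument of section 3.5 applies as well. Thus the continuation statements
of Theorems 1 and 2 hold for (1). In particular, they hold for the DSI and
DSII equations, which are (2) with $\alpha^2=\pm1$.

The FE, in local form and with $\eta=-\zeta$ and $\lambda\ne0$, consists of
$$
iq_t+(\beta-\gamma)q_{\xi\xi}+(\beta+\gamma)q_{\eta\eta}
-2\lambda\big[(\beta-\gamma)U+(\beta+\gamma)V\big]q=0,
$$
the same equation for $p$ with $t$ reversed, and (5c). Absorbing $\lambda$
into $p,U,V$, we get (5) with $A=\beta-\gamma$ and $B=\beta+\gamma$. The
scaling (7) brings every pair $(A,B)\ne(0,0)$ to $A+B=1$. So Theorems 2 and
3 hold for the FE, including the DSIII case $\beta=0$. Theorem 1 holds,
after this scaling, for each noncharacteristic plane parallel to the
$t$-axis.

Finally, let $q(X,t)$, $p(X,t)$ solve the NLSE (3) for small $|X|$ and
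$t\in T$. With $U=V=pq$ they solve (5). The Cauchy data do not depend on
$z$, so we may take $W=\C$. By Theorem 1, $q$ and $p$ are meromorphic in
$\C\times T$. Thus Domrin's theorem for the NLSE [13] is the special case
of Theorem 1 with such data.

\section{Conclusion}

We have proved that the ZE, and with it the DS equation and the FE, has the
Painlev\'e property for all holomorphic solutions, with no ansatz and no
boundary or growth conditions. A solution with holomorphic Cauchy data is
meromorphic in the full domain of determinacy, and this domain cannot be
enlarged. Its poles are the zeros of a Fredholm determinant. Along
noncharacteristic hypersurfaces they have exactly the form found by the
Painlev\'e test.

One question is left open. Theorem 2 assumes that the solution is
holomorphic on one side of the hypersurface. We have not treated solutions
that are only meromorphic on that side, with poles arbitrarily close to
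$Z_0$. Our method would then need a version of Theorem 1 for Cauchy data
with poles.

\begin{thebibliography}{99}
\bibitem{1} M. Boiti, J. Leon, L. Martina, F. Pempinelli, Phys. Lett. A
{\bf 132} (1988) 432.
\bibitem{2} A. S. Fokas, P. M. Santini, Physica D {\bf 44} (1990) 99.
\bibitem{3} J. Weiss, M. Tabor, G. Carnevale, J. Math. Phys. {\bf 24}
(1983) 522.
\bibitem{4} S. Kichenassamy, G. K. Srinivasan, The structure of WTC
expansions and applications, J. Phys. A {\bf 28} (1995) 1977.
\bibitem{5} P. A. Clarkson, Phys. Lett. A {\bf 109} (1985) 205.
\bibitem{6} R. S. Ward, The Painlev\'e property for the self-dual
gauge-field equations, Phys. Lett. A {\bf 102} (1984) 279.
\bibitem{7} V. E. Zakharov, The inverse scattering method, in {\it
Solitons}, eds. R. K. Bullough and P. J. Caudrey, Springer, 1980.
\bibitem{8} R. Myrzakulov, Singularity structure analysis, integrability,
solitons and dromions in (2+1)-dimensional Zakharov equations,
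arXiv:solv-int/9903008.
\bibitem{9} A. S. Fokas, Inverse Problems {\bf 10} (1994) L19.
\bibitem{10} S. Ganesan, M. Lakshmanan, J. Phys. A {\bf 20} (1987) L1143.
\bibitem{11} R. Radha, M. Lakshmanan, Chaos, Solitons \& Fractals {\bf 8}
(1997) 17.
\bibitem{12} T. Miwa, Publ. RIMS Kyoto Univ. {\bf 17} (1981) 703.
\bibitem{13} A. V. Domrin, Meromorphic extension of solutions of soliton
equations, Izv. Math. {\bf 74} (2010) 461.
\bibitem{14} A. V. Domrin, Tau functions of solutions of soliton equations,
Izv. Math. {\bf 85} (2021) 367.
\bibitem{15} A. V. Domrin, M. A. Shumkin, B. I. Suleimanov, Meromorphy of
solutions for a wide class of ordinary differential equations of Painlev\'e
type, arXiv:2110.09858.
\bibitem{16} L. P. Nizhnik, {\it Inverse Scattering Problems for Hyperbolic
Equations}, Naukova Dumka, Kiev, 1991.
\bibitem{17} A. L. Sakhnovich, Initial value problems for integrable
systems on a semi-strip, arXiv:1405.3500.
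\bibitem{18} Ch. P\"oppe, D. H. Sattinger, Publ. RIMS Kyoto Univ. {\bf 24}
(1988) 505.
\bibitem{19} M. Nagumo, Japan. J. Math. {\bf 18} (1942) 41.
\bibitem{20} M. Zerner, C. R. Acad. Sci. Paris S\'er. A {\bf 272} (1971)
1646.
\end{thebibliography}

\end{document}
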